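\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On higher congruences and triangular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the commutative algebra theorem by which Berger,
Klosin and Kramer compare the order of a congruence module with the total depth
of congruences between Hecke eigenforms. It consists of multiplying each vector
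of a triangular basis of the algebra by a suitable element of the ideal and
taking a determinant. No assumption on the residue field is needed, and the same
construction shows that equality holds exactly when the ideal is principal.
\end{abstract}

\maketitle

\section{Introduction}

Fix primes $p$ and $N$, and let $\mN$ be the numerator of $(N-1)/12$. When
$p\mid\mN$, Mazur \cite{Mazur} showed that among the newforms $f_1,\dots,f_r$ of
weight $2$ on $\Gamma_0(N)$ there is one whose Hecke eigenvalues are Eisenstein
modulo a prime above $p$. Berger, Klosin and Kramer \cite{BKK} made this
quantitative. Take a $p$-adic field containing all the eigenvalues, with
valuation ring $\Oo$, uniformizer $\varpi$, residue field $\bfF$ and
ramification index $e$. If the congruence for $f_i$ holds modulo $\varpi^{m_i}$
and modulo no higher power, then
\begin{equation}\label{intro1}
m_1+\dots+m_r=e\val_p(\mN).
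\end{equation}

Behind this formula, and its analogues for other automorphic forms, lies the
main theorem of \cite{BKK}. It concerns a local subalgebra $T$ of finite index
in $\Oo^{n_1}\times\dots\times\Oo^{n_s}$, an ideal $J\subset T$ of finite index,
and their images $T_i$ and $J_i$ in the $s$ factors. If all the $J_i$ are
principal and $\#\bfF^\times\geq s-1$, it asserts that
\begin{equation}\label{intro2}
\#T/J\leq\prod_{i=1}^s\#T_i/J_i.
\end{equation}
Most of the proof is an induction with several cases
\cite[Proposition 2.6]{BKK}. It produces a single $\alpha\in J$ whose components
generate all the $J_i$, after which $J$ is compared with $\alpha T$.

We show that this step can be left out. To bound the index of $J$ it is enough
to find a \emph{lattice} of the right index inside $J$, and this lattice need
not be an ideal. If $t_1,\dots,t_n$ is a triangular basis of $T$ and
$x_1,\dots,x_n\in J$, then the determinant of $x_1t_1,\dots,x_nt_n$ involves
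only the $j$th coordinate of $x_j$. So the $x_j$ can be chosen independently,
each to suit one coordinate. This proves \eqref{intro2} without assuming that
$T$ is local or that $\bfF$ is large.

Section~\ref{s2} contains the proof and settles the case of equality. For
completeness we then recover the consequences drawn in \cite{BKK}: formula
\eqref{intro1} in section~\ref{s3}, and the bound for a general congruence
module in section~\ref{s4}.

There are two other approaches to \eqref{intro2} with which ours should be
compared. First, $\alpha T$ is a reduction of $J$ in the sense of Northcott and
Rees \cite{NR}, and $\alpha$ can be found more quickly from the fact that an
$\bfF$-vector space is not a union of $\#\bfF$ proper subspaces; see Marseglia
\cite[\S5]{Marseglia} for this argument in number rings. For small $\bfF$ one
must extend scalars, since $\alpha$ may not exist. Second, Hsu
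\cite[\S2.2]{Hsu} identified $\sum_i\length(T_i/J_i)$ with the Hilbert--Samuel
multiplicity of $J$. This turns \eqref{intro2} into the inequality between
colength and multiplicity in a Cohen--Macaulay ring, whose usual proof again
enlarges the residue field and picks a reduction. Our proof uses no avoidance
argument, base change or multiplicity theory. From \cite[Lemma 2.5]{BKK} we keep
the idea of evaluating both indices as determinants.

We also mention that, according to the introduction of \cite{BKK}, Diamond and
Wiles had earlier proved an analogue of the inequality of section~\ref{s4} for
cusp forms of different levels. In the special case where $T/J$ is a quotient of
$\Oo$, the inequality also follows from the standard fact that a faithful module
has zero Fitting ideal (cf.\ \cite[Appendix]{MW}).

\section{The commutative algebra result}\label{s2}

Throughout, $E/\bfQ_p$ is a finite extension with valuation ring $\Oo$,
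uniformizer $\varpi$, residue field $\bfF$ and ramification index $e$. For
nonzero $a\in\Oo$ put $\|a\|=\#\Oo/a\Oo$, so that $\|ab\|=\|a\|\,\|b\|$.

Given positive integers $n_1,\dots,n_s$ with sum $n$, consider the product ring
\[
A=\Oo^{n_1}\times\dots\times\Oo^{n_s}=\Oo^n
\]
with its projections $\varphi_i\colon A\to\Oo^{n_i}$. Let $T\subset A$ be an
$\Oo$-subalgebra of finite index (equivalently, of rank $n$), not necessarily
local. Let $J$ be an ideal of finite index in $T$, and write $T_i=\varphi_i(T)$
and $J_i=\varphi_i(J)$. Then $T_i$ is free of rank $n_i$ over $\Oo$, and
$T_i/J_i$ is finite, being a quotient of $T/J$.

\begin{thm}\label{main}
Suppose that $J_i$ is a principal ideal of $T_i$ for every $i$. Then
\begin{equation}\label{ineq}
\#T/J\leq\prod_{i=1}^s\#T_i/J_i.
\end{equation}
\end{thm}

The hypothesis certainly holds if $J$ is principal, and this is precisely the
extreme case.

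\begin{prop}\label{equality}
In Theorem~\ref{main}, equality holds if and only if $J$ is principal.
\end{prop}

\begin{rem}
These statements contain Theorem 2.1 and Proposition 2.3 of \cite{BKK}. For $T$
local and $\#\bfF^\times\geq s-1$, the ``only if'' part is also due to Berger,
Klosin and Kramer; see \cite[Theorem 2.1]{Hsu}.
\end{rem}

We use two facts from linear algebra over $\Oo$.

\begin{enumerate}
\item[(a)] \emph{$T$ has an $\Oo$-basis $t_1,\dots,t_n$ forming the rows of an
upper triangular matrix.} This is Gaussian elimination. Let $K_j$ consist of the
elements of $T$ whose first $j-1$ coordinates vanish, and pick $t_j\in K_j$ with
$j$th coordinate of least valuation. That coordinate is nonzero because $A/T$ is
finite, and $K_j=\Oo t_j\oplus K_{j+1}$.

\item[(b)] \emph{An endomorphism $u$ of a free $\Oo$-module of finite rank has
finite cokernel if and only if $\det u\neq0$, and the cokernel then has order
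$\|\det u\|$.} This is read off from the Smith normal form.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a generator $\alpha_i$ of each $J_i$, and let $\beta_1,\dots,\beta_n$ be
the coordinates of $(\alpha_1,\dots,\alpha_s)\in\Oo^n$. Multiplication by
$\alpha_i$ is diagonal on $T_i\otimes_\Oo E=E^{n_i}$, so its determinant on
$T_i$ is the product of the coordinates of $\alpha_i$. By (b), the $\beta_j$ are
nonzero and
\[
\prod_{i=1}^s\#T_i/J_i=\|\beta_1\cdots\beta_n\|.
\]

Since $\alpha_i\in\varphi_i(J)$ for all $i$, each $\beta_j$ is the $j$th
coordinate of some $x_j\in J$. Take a basis $t_1,\dots,t_n$ of $T$ as in (a),
with diagonal entries $d_1,\dots,d_n$, and put
\[
L=\Oo\,x_1t_1+\dots+\Oo\,x_nt_n.
\]
Then $L\subset J$, because $J$ is an ideal. As multiplication in $A$ is
coordinatewise, the matrix with rows $x_jt_j$ is again upper triangular, with
diagonal entries $\beta_jd_j$. So (b) gives $[A:T]=\|\prod_j d_j\|$ and
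$[A:L]=\|\prod_j\beta_jd_j\|$, whence
\[
\#T/J\leq[T:L]=\|\beta_1\cdots\beta_n\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{equality}]
Whatever choices are made above, equality in \eqref{ineq} is equivalent to
$L=J$. If $J=xT$, we may choose $\alpha_i=\varphi_i(x)$ and $x_1=\dots=x_n=x$,
and then $L=xT=J$.

Conversely, assume equality, and suppose first that $T$ is local with maximal
ideal $\fm$. The elements $t_2,\dots,t_n$ have first coordinate $0$, so they lie
in $\fm$. Hence
\begin{equation}\label{nak}
J=L\subset x_1T+\fm J,
\end{equation}
and $J=x_1T$ by Nakayama's lemma.

For general $T$, let $\fm$ be any maximal ideal. The kernels of the $n$
coordinate maps $T\to\Oo$ have product zero, so one of them lies in $\fm$. After
permuting the factors $\Oo^{n_i}$, and the coordinates within one factor, we may
assume that it is the first. Then \eqref{nak} holds again, and $JT_\fm$ is
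principal. Being finite over the complete ring $\Oo$, the algebra $T$ is the
product of its finitely many localizations $T_\fm$. Therefore $J$ is principal.
\end{proof}

\begin{example}
The lattice $L$ is available even when no element of $J$ generates all the
$J_i$. The following is adapted from an example in \cite[\S5]{Marseglia}, which
goes back to Lenstra. Take $\Oo=\bfZ_2$, $n=s=3$, and
\[
T=\bfZ_2\cdot(1,1,1)+2A,\qquad
J=\{(2a,2b,2c)\mid a,b,c\in\bfZ_2,\ a+b+c\in2\bfZ_2\}.
\]
Since $4A\subset J\subset2A$, this is an ideal of $T$. Each $J_i$ is $2\bfZ_2$,
yet every element of $J$ has a coordinate divisible by $4$. Use the basis
$(1,1,1)$, $(0,2,0)$, $(0,0,2)$ of $T$, with $x_1=x_2=(2,2,0)$ and
$x_3=(0,2,2)$. Then $L$ is spanned by $(2,2,0)$, $(0,4,0)$, $(0,0,4)$. It has
index $8=\prod_i\#T_i/J_i$ in $T$, while $J$ has index $4$.
\end{example}

\section{Eisenstein congruences at prime level}\label{s3}

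We return to the newforms $f_1,\dots,f_r$ of weight $2$ and prime level $N$. Fix
an embedding $\overline{\bfQ}\hookrightarrow\overline{\bfQ}_p$, and let $E$
contain their Hecke eigenvalues $a_\ell(f_i)$.

\begin{prop}[{\cite[Proposition 3.1]{BKK}}]
Let $m_i$ be the largest integer such that
$a_\ell(f_i)\equiv1+\ell\pmod{\varpi^{m_i}}$ for all primes $\ell\neq N$. Then
$m_1+\dots+m_r=e\val_p(\mN)$.
\end{prop}

\begin{proof}
If $r=0$ then $\mN=1$, so assume $r\geq1$. Let $\bfH$ be the cuspidal Hecke
algebra over $\bfZ_p$ generated by the operators $T_\ell$ with $\ell\neq N$, and
let $I$ be the ideal generated by the $T_\ell-1-\ell$. The arithmetic input is
the same as in \cite{BKK}: one has $\bfH/I\cong\bfZ_p/\mN\bfZ_p$, and $I$ is
locally principal. See \cite[\S II.9 and Theorem II.18.10]{Mazur}, and
\cite[Proposition 3.19]{CE} for the omission of the operator at $N$. As $\bfH$
is a finite product of local rings, $I$ is principal.

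The $f_i$ form a basis of the space of cusp forms and have distinct systems of
eigenvalues away from $N$. These systems therefore embed
$T=\bfH\otimes_{\bfZ_p}\Oo$ in $\Oo^r$ with finite index. Take $J=IT$, $s=r$ and
all $n_i=1$. Then $T/J\cong\Oo/\mN\Oo$ and $T_i/J_i=\Oo/\varpi^{m_i}\Oo$, so
Proposition~\ref{equality} gives $\|\mN\|=\|\varpi^{m_1+\dots+m_r}\|$.
\end{proof}

\section{General congruence modules}\label{s4}

Let $\bfT_0$ be a commutative $\Oo$-algebra of Hecke operators on a lattice of
automorphic forms of finite rank, simultaneously diagonalizable over $E$. Its
systems of eigenvalues $\lambda_0,\lambda_1,\dots,\lambda_r\colon\bfT_0\to\Oo$,
listed without repetition, identify it with a subalgebra of finite index in
$\Oo^{r+1}$. Assume $r\geq1$. Let $\bfT$ and $J$ be the images of $\bfT_0$ and
$\ker\lambda_0$ under $(\lambda_1,\dots,\lambda_r)$. Thus $\bfT/J$ is the
congruence module of $\lambda_0$.

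\begin{prop}[{cf.\ \cite[Proposition 4.3]{BKK}}]
For $1\leq i\leq r$ let $m_i$ be the largest integer such that
$\lambda_i\equiv\lambda_0\pmod{\varpi^{m_i}}$ on $\bfT_0$. Then
$\sum_i m_i\geq\length_\Oo(\bfT/J)$, that is,
\begin{equation}\label{depth}
\frac1e\sum_{i=1}^r m_i\geq\frac{\val_p(\#\bfT/J)}{[E:\bfQ_p]}.
\end{equation}
Equality holds if and only if $J$ is principal.
\end{prop}

\begin{proof}
For some $c$ the algebra $\bfT_0$ contains $\varpi^c\Oo^{r+1}$. Hence $J$
contains $\varpi^c\Oo^r$, and both $J$ and $\bfT$ have finite index in $\Oo^r$.
Since $\ker\lambda_0=\{t-\lambda_0(t)\mid t\in\bfT_0\}$, the $i$th projection of
$J$ is
\[
\{\lambda_i(t)-\lambda_0(t)\mid t\in\bfT_0\}=\varpi^{m_i}\Oo.
\]
Apply Theorem~\ref{main} and Proposition~\ref{equality} with $T=\bfT$, $s=r$ and
all $n_i=1$. The form \eqref{depth} follows from $\val_p(\#\bfF)=[E:\bfQ_p]/e$.
\end{proof}

\begin{rem}
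In the February 2013 preprint of \cite{BKK}, inequality \eqref{depth} is printed
without the denominator $[E:\bfQ_p]$. This normalization is needed when $\bfT$
is taken over $\Oo$. Indeed, for
$\bfT_0=\{(a,b)\in\Oo^2\mid a\equiv b \pmod\varpi\}$ the left side is $1/e$,
whereas $\val_p(\#\bfT/J)=[\bfF:\bfF_p]$.
\end{rem}

\begin{thebibliography}{BKK14}

\bibitem[BKK14]{BKK}
T.~Berger, K.~Klosin and K.~Kramer, \emph{On higher congruences between
automorphic forms}, Math. Res. Lett. \textbf{21} (2014), no.~1, 71--82.
Statement numbers refer to the February 2013 preprint, arXiv:1302.2381.

\bibitem[CE05]{CE}
F.~Calegari and M.~Emerton, \emph{On the ramification of Hecke algebras at
Eisenstein primes}, Invent. Math. \textbf{160} (2005), 97--144.

\bibitem[Hsu17]{Hsu}
C.~Hsu, \emph{Higher congruences between newforms and Eisenstein series of
squarefree level}, arXiv:1706.05589.

\bibitem[Mar18]{Marseglia}
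S.~Marseglia, \emph{Super-multiplicativity of ideal norms in number fields},
arXiv:1810.02238.

\bibitem[Maz77]{Mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem[MW84]{MW}
B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\bfQ$},
Invent. Math. \textbf{76} (1984), 179--330.

\bibitem[NR54]{NR}
D.~G. Northcott and D.~Rees, \emph{Reductions of ideals in local rings}, Proc.
Cambridge Philos. Soc. \textbf{50} (1954), 145--158.

\end{thebibliography}

\end{document}
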